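\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vs}{\mathbf s}
\newcommand{\vt}{\mathbf t}

\title{\bf Artin groups with CAT(0) dimension three:\\ a proof by projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of N.~Brady and J.~Crisp that the Artin
groups $A(m,n,2)$, with $m$ and $n$ odd, have no proper semi-simple action on a
2-dimensional CAT(0) space. Nearest point projections show directly that the
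minsets of the three generators would meet, and plane geometry then gives an
element of infinite order with a fixed point. We also verify the 3-dimensional
construction of Brady and Crisp by means of a single explicit inequality.
\end{abstract}

The \emph{geometric dimension} of a group $G$ is the least dimension of a
$K(G,1)$ complex. Its \emph{CAT(0) dimension} is the least dimension of a CAT(0)
complex on which $G$ acts properly discontinuously by semi-simple isometries.
When $G$ is torsion free the first number is at most the second. Brady and Crisp
\cite{BC} and Bridson \cite{Bri} discovered that the inequality can be strict
even for the fundamental group of a compact non-positively curved complex.
Further gaps between the two dimensions were found by Crisp \cite{Cr}.

The examples of \cite{BC} are the Artin groups
\[
A(m,n,2)=\langle\, a,b,c \mid (a,b)_m=(b,a)_m,\ (b,c)_n=(c,b)_n,\ ac=ca\,\rangle ,
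\]
where $(a,b)_m$ is the word $aba\cdots$ with $m$ letters. The main result about
them is the following lower bound, and our purpose is to prove it simply.

\begin{thmA}[Brady--Crisp]
If $m,n\geq 3$ are odd, then $A(m,n,2)$ has no properly discontinuous action by
semi-simple isometries on a CAT(0) space of covering dimension at most $2$.
\end{thmA}

The space is not assumed to be a complex, or complete, or locally compact, and
the dimension hypothesis is used only for its compact subsets. The matching upper
bound is as follows.

\begin{thmB}[Brady--Crisp]
With finitely many exceptions, $A(m,n,2)$ is the fundamental group of a compact,
locally CAT(0), piecewise Euclidean $3$-complex.
\end{thmB}

By work of Charney and Davis \cite{CD}, the geometric dimension of $A(m,n,2)$ is
$2$ when $\frac1m+\frac1n\leq\frac12$. So infinitely many of these groups have
geometric dimension $2$ and CAT(0) dimension $3$.

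The only earlier proof of Theorem~A known to us is the original one. It studies
five periodic planes, and most of its length goes into showing that certain pairs
of them meet. For this it assembles an auxiliary non-positively curved complex,
finds a closed geodesic there, and maps the geodesic to a triangle in the given
space. The angles of the triangle are then estimated by classifying the possible
links and bounding their diameters, with the help of Nikolaev's theorem on spaces
of directions.

We keep from \cite{BC} the five planes, the bands in which they overlap, and the
idea of finding a fixed point at a corner of a parallelogram. The new ingredient
is Proposition~\ref{key}, which compares the projections onto two minsets. It
produces a point common to the minsets of $a$, $b$ and $c$ in a few lines
(Lemma~\ref{meet}), and it also identifies their intersection. As a result the
proof of Theorem~A involves no auxiliary complex, no links or spaces of
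directions, and no angle estimates. For Theorem~B we use the complexes of
\cite{BC} and claim no new construction. A closed formula for the angles replaces
the numerical table used there.

Section~\ref{S1} collects what we need about minsets and projections.
Section~\ref{S2} treats dihedral type Artin groups and contains
Proposition~\ref{key}. Theorems~A and~B are proved in Sections~\ref{S3}
and~\ref{S4}, and Section~\ref{S5} contains some remarks on the hypotheses.

\section{Minsets and projections in CAT(0) spaces}\label{S1}

For an isometry $g$ of a CAT(0) space $X$, let $\ell(g)=\inf_x d(x,gx)$ and let
$\Min(g)$ be the set where the infimum is attained. The isometry is
\emph{semi-simple} if $\Min(g)\neq\emptyset$, and \emph{hyperbolic} if in addition
$\ell(g)>0$. We use three standard facts from \cite{BH}.

\begin{itemize}
\item (II.2.2, II.2.4.) The distance from a given point is a convex function.
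If $C$ is a non-empty complete convex set, each point has a unique nearest point
in $C$, and the resulting projection onto $C$ is $1$-Lipschitz.
\item (II.6.8.) If $g$ is hyperbolic, then $\Min(g)$ is convex and splits as
$Y\times\R$, the $\R$-fibres being the axes of $g$. An isometry commuting with $g$
preserves $\Min(g)$, and acts on it by an isometry of $Y$ and a translation
of~$\R$.
\item (Flat torus theorem, II.7.1.) If $\langle g,h\rangle\cong\Z^2$ acts properly
by semi-simple isometries, then $\Min(g)\cap\Min(h)$ contains a flat plane on
which $g$ and $h$ act as linearly independent translations.
\end{itemize}

\emph{Until the end of Section~\ref{S3}, $X$ is a CAT(0) space whose compact
subsets have covering dimension at most $2$, and $G$ is a group acting on $X$
properly discontinuously by semi-simple isometries.} Point stabilisers are finite,
so every $g\in G$ of infinite order is hyperbolic.

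The factor $Y$ of $\Min(g)$ is then an $\R$-tree (compare \cite[Lemma 3.2]{Bri}).
Indeed, otherwise $Y$ contains an embedded circle, and a geodesic cone on this
circle is a compact set $K$ in which the circle is null-homotopic. The identity
map of the circle does not extend to $K$, so $\dim K\geq2$ by
\cite[Theorem VI 4]{HW}. Then $\dim(K\times[0,1])=\dim K+1\geq 3$ by \cite{Mor},
contrary to our assumption.

So that projections exist, we work in the completion of $X$, which is again
CAT(0). Let $M_g$ be the closure of $\Min(g)$ there, and $\pi_g$ the projection
onto $M_g$. Thus
\[
M_g=T_g\times\R ,
\]
where $T_g$ is a complete $\R$-tree. Exactly one $g$-axis passes through each
point of $M_g$. If $X$ is complete, then $M_g$ is just $\Min(g)$.

\begin{lemma}\label{planes}
Suppose that $g,h\in G$ generate a copy of $\Z^2$, and put
$\Pi(g,h)=M_g\cap M_h$.
\begin{enumerate}
\item $\Pi(g,h)$ is a flat plane in $X$ on which $g$ and $h$ are linearly
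independent translations. It equals $L\times\R\subset T_g\times\R$, where $L$ is
the axis of $h$ in $T_g$.
\item $\pi_g(M_h)=\Pi(g,h)$. On $M_h=T_h\times\R$, the map $\pi_g$ projects the
first coordinate to the axis of $g$ in $T_h$ and leaves the second unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The plane given by the flat torus theorem is a union of $g$-axes. It therefore has
the form $L\times\R$, where $L$ is a line in $T_g$ along which $h$ translates
non-trivially. Since $T_g$ is a tree, $h$ moves every point of $M_g$ outside
$L\times\R$ by more than $\ell(h)$. This proves (1).

The map $\pi_g$ commutes with $h$ and is $1$-Lipschitz. So $h$ moves the points of
$\pi_g(M_h)$ by at most $\ell(h)$, and they lie in $L\times\R$. Hence $\pi_g$
agrees on $M_h$ with the projection onto $\Pi(g,h)$. This has the stated form, by
(1) with $g$ and $h$ exchanged.
\end{proof}

\section{Dihedral type Artin groups of odd label}\label{S2}

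Let $m=2k+1\geq3$, and suppose that $G$ contains the Artin group
\[
A(m)=\langle\, s,t\mid (s,t)_m=(t,s)_m\,\rangle .
\]
The element $\Delta=s(ts)^k$ conjugates $s$ to $t$, and $z=\Delta^2=(ts)^m$ is
central in $A(m)$. The quotient $A(m)/\langle z\rangle$ is the free product
$\Z_2*\Z_m$ generated by $\Delta$ and $ts$, and $s=\Delta(ts)^{-k}$ has infinite
order in it. So $\langle s,z\rangle$ and $\langle t,z\rangle$ are copies of
$\Z^2$. Set
\[
B=\Pi(s,z)\cap\Pi(t,z).
\]
Our first statement is a version of \cite[Proposition 2.2]{BC} in which the width
of $B$ is determined.

\begin{prop}\label{band}
There are $\lambda,\eta>0$ and an isometry $B\cong[0,\lambda]\times\R$ with the
following property. Every $s$-axis in $\Pi(s,z)$ crosses $B$ in a segment $[y,sy]$
with vector $\vs=(\lambda,\eta)$, and every $t$-axis in $\Pi(t,z)$ crosses $B$ in
a segment $[y,ty]$ with vector $\vt=(-\lambda,\eta)$. In particular, the two edges
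of $B$ are parallel to $\vs+\vt\neq0$.
\end{prop}

\begin{proof}
Consider the action of $A(m)$ on $M_z=T_z\times\R$. Being conjugate, $s$ and $t$
translate $\R$ by the same amount $\eta$, and $2m\eta=\ell(z)>0$. They also have
the same translation length $\lambda>0$ on $T_z$. If $A_s,A_t\subset T_z$ are their
axes, then $B=(A_s\cap A_t)\times\R$. We must show that $A_s\cap A_t$ is a segment
of length $\lambda$ along which $s$ and $t$ translate in opposite directions.

As $ts$ has finite order on $T_z$, it fixes a point $p$. Put $q=sp$, so that
$tq=p$. In a tree, $[p,sp]$ meets $A_s$ in its middle subsegment of length
$\lambda$, and $[q,tq]$ meets $A_t$ in its middle subsegment of length $\lambda$.
These are the same segment $J$, traversed in opposite directions.

If $A_s\cap A_t$ were larger than $J$, then $ts$ would fix two distinct points
$x,x'\in A_s$. On these points $\Delta=s(ts)^k$ agrees with $s$. Since $\Delta$ is
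an involution of $T_z$, we would get
\[
d(sx,x')=d(\Delta x,x')=d(x,\Delta x')=d(x,sx').
\]
But the outer terms are $\lambda+d(x,x')$ and $|\lambda-d(x,x')|$ in some order,
and these differ.
\end{proof}

The next proposition is the main step in the proof of Theorem~A.

\begin{prop}\label{key}
Let $u\in M_t$.
\begin{enumerate}
\item If $u\in M_z$, then $\pi_s(u)\in B$.
\item If $\pi_z(u)\in B$, then $\pi_s(u)\in B$.
\end{enumerate}
Moreover, $M_s\cap M_t=B$.
\end{prop}

\begin{proof}
Part (1) follows from Lemma~\ref{planes}(2), since the projection of $T_z$ onto
$A_s$ sends $A_t$ to $A_s\cap A_t$.

For (2), put $v=\pi_z(u)\in B$ and $x=\pi_s(u)$. Both points lie in
$M_s=T_s\times\R$. Denote $T_s$-coordinates by bars, and write
$\Pi(s,z)=L\times\R$ with $L\subset T_s$. Since $x$ is the point of $M_s$ nearest
to $u$, convexity shows that all points of $[x,v]$ other than $v$ are strictly
closer to $u$ than $v$ is. Since $v$ is the point of $M_z$ nearest to $u$, it
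follows that
\[
[x,v]\cap M_z=\{v\}.
\]
If $\bar x\in L$, then $x\in M_z$, so $x=v\in B$ as required. In any case
$[\bar x,\bar v]$ meets $L$ only in $\bar v$, which means that
\begin{equation}\tag{$*$}
\bar v \text{ is the projection of } \bar x \text{ to } L.
\end{equation}

Suppose that $\bar x\notin L$, and slide $u$ a short distance along its $t$-axis.
By Lemma~\ref{planes}(2), $v$ slides the same distance along its own $t$-axis. For
a suitable choice of direction $v$ stays in $B$, so $(*)$ continues to hold. The
point $\bar v$ moves, because $\vt$ is not parallel to $\vs$. On the other hand
$\bar x$ varies continuously, and the projection of a tree onto a line is locally
constant away from the line. So $\bar v$ does not move. This contradiction proves
(2).

Finally, let $u\in M_s\cap M_t$. Then $\pi_z(u)\in\Pi(s,z)\cap\Pi(t,z)=B$ by
Lemma~\ref{planes}(2), and so $u=\pi_s(u)\in B$ by part (2). The reverse inclusion
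is clear.
\end{proof}

\section{The lower bound for $A(m,n,2)$}\label{S3}

In this section we prove Theorem~A. Suppose that $G=A(m,n,2)$, with $m,n\geq3$ odd,
acts on $X$ as in Section~\ref{S1}. By van der Lek's theorem \cite{vdL}, the pairs
$\{a,b\}$, $\{c,b\}$ and $\{a,c\}$ generate copies of $A(m)$, $A(n)$ and $\Z^2$.
We apply Section~\ref{S2} with $(s,t)=(a,b)$ and with $(s,t)=(c,b)$, and write
$z_1,z_2$ for the central elements and $B_1,B_2$ for the bands. Let $F=\Pi(a,c)$.
By Proposition~\ref{key},
\[
R:=M_a\cap M_b\cap M_c=F\cap B_1=F\cap B_2 .
\]
We show that $R$ is non-empty, and then that it contains a fixed point of $bac$.

\begin{lemma}\label{meet}
The set $R$ is non-empty.
\end{lemma}

\begin{proof}
It is enough to find $u\in B_1$ such that $u\in M_{z_2}$ or $\pi_{z_2}(u)\in B_2$.
For then $\pi_c(u)\in B_2$ by Proposition~\ref{key}, while $\pi_c(u)\in F$ by
Lemma~\ref{planes}(2), because $u\in M_a$.

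Write $\Pi(b,z_i)=L_i\times\R\subset T_b\times\R$, and let $e$ be an edge of $B_1$.
By Proposition~\ref{band}, the line $e$ is neither parallel nor perpendicular to
the $b$-axes in $\Pi(b,z_1)$. So it projects onto both $L_1$ and $\R$. If $L_1$
meets $L_2$, take $u\in e$ lying over a common point; then $u\in M_{z_2}$.
Otherwise $L_1$ projects to a single point of $L_2$, so $\pi_{z_2}(e)$ is an entire
$b$-axis of $\Pi(b,z_2)$. This axis crosses $B_2$, which gives the required $u$.
\end{proof}

\begin{lemma}\label{fix}
The element $bac$ fixes a point of $R$.
\end{lemma}

\begin{proof}
Let $\va,\vc$ be the linearly independent vectors by which $a,c$ translate $F$.
The plane $F$ is a union of $a$-axes, and each one that meets $B_1$ crosses it from
edge to edge in a segment $[y,ay]$. The same holds for $c$ and $B_2$. Hence
\[
R=J_1+[0,1]\,\va=J_2+[0,1]\,\vc ,
\]
where $J_i$ is the intersection of $F$ with one edge of $B_i$, a non-empty closed
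interval. The convex set $R$ contains segments in two independent directions, so it
has interior in $F$ and neither $J_i$ is a point. Thus each of the two expressions
presents $R$ as a parallelogram, possibly unbounded.

Since $R$ is a 2-dimensional convex subset of each of $F$, $B_1$ and $B_2$, we may
use it to identify the vectors of these three flat sets. Only one $b$-axis passes
through an interior point of $R$, so the vector $\vb$ given by
Proposition~\ref{band} is the same for both bands. By that proposition, $J_1$ is
parallel to $\va+\vb$ and $J_2$ is parallel to $\vc+\vb$, and these sums are
non-zero.

The generators $a,b,c$ are conjugate, so $\va$, $\vc$ and $-\vb$ are three distinct
points of a circle. They are therefore not collinear, which says that $J_1$ is not
parallel to $J_2$. Comparing the sides of $R$ in its two descriptions, we see that
$J_1$ is parallel to $\vc$ and $J_2$ is parallel to $\va$. So $\va+\vb+\vc$ is a
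multiple of both $\vc$ and $\va$, and hence
\[
\va+\vb+\vc=0 .
\]
Also $J_1$ is the intersection of $R$ with a $c$-axis, so $J_1=[P,cP]$ for some
point $P$. Then $R$ contains both $P$ and $acP=P+\va+\vc=P-\vb$. These points lie
in the plane $\Pi(b,z_1)$, which $b$ translates by $\vb$. Therefore $b(acP)=P$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The homomorphism $G\to\Z$ sending each generator to $1$ sends $bac$ to $3$, so
$bac$ has infinite order. By Lemma~\ref{fix} it fixes a point of $F\subset X$,
which is impossible for a properly discontinuous action.
\end{proof}

\section{Non-positively curved $3$-complexes}\label{S4}

We now prove Theorem~B, using the complexes of \cite[Section 4]{BC}. Their building
blocks are attributed there to Thurston, and also appear in \cite{Be} and
\cite{Hae}. For $m\geq 2$ put
\[
h_m=\sin\frac{\pi}{m},\qquad \alpha_m=\pi-2\arctan h_m\ \geq\ \frac\pi2 .
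\]

\subsection{The blocks}

\begin{lemma}\label{block}
For each $m\geq2$ there is a compact, locally CAT(0), piecewise Euclidean complex
$X_m$ whose fundamental group is $A(m)$, with the following properties. The
standard generators $a,b$ are represented by simple closed geodesics of length $1$
which meet only at a vertex $o$. In the link of $o$, their directions satisfy
\[
d(a^+,a^-)=d(b^+,b^-)=\pi,\qquad d(a^{\pm},b^{\pm})=\alpha_m
\ \text{ for all four choices of sign}.
\]
The dimension of $X_m$ is $2$ if $m=2$, and $3$ otherwise.
\end{lemma}

\begin{proof}
For $m=2$ take the square torus. For $m\geq3$, let $Q$ be a regular $m$-gon with
unit sides and vertices $v_i$, $i\in\Z_m$, and write $h=h_m$. Let $\phi$ be the
screw motion of $Q\times\R$ with $\phi(v_i,\tau)=(v_{i+1},\tau+h)$. Form $X_m$ from
the solid torus $(Q\times\R)/\langle\phi^2\rangle$ by identifying each point of the
vertical edges $\{v_i\}\times\R$ with its image under $\phi$. Locally $X_m$ is the
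product of $\R$ with one polygon, or with two polygons joined at a vertex, so it is
locally CAT(0).

The points $w_i=(v_i,ih)$, $i\in\Z$, all map to one vertex $o$. The segment
$[w_i,w_{i+1}]$ maps to a loop $a$ for $i$ even and to a loop $b$ for $i$ odd. The
vertical segments $[w_i,w_{i+m}]$ all map to one loop $\xi$. These segments cut
$\partial Q\times\R$ into parallelograms, which fall into two $\phi^2$-orbits. They
give the relations $a\xi=\xi a'$ and $b\xi=\xi b'$, where $(a',b')$ is $(a,b)$ for
$m$ even and $(b,a)$ for $m$ odd. A meridian disc of the solid torus adds the
relation $\xi=(a,b)_m$. After eliminating $\xi$, the first relation becomes
$(a,b)_m=(b,a)_m$ and the second follows from it. So $\pi_1(X_m,o)=A(m)$.

The link of $o$ consists of two spherical lunes joined at their poles. One contains
$a^+$ and $b^-$, and the other contains $a^-$ and $b^+$. The points $a^+,b^+$ are at
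distance $\frac\pi2-\arctan h$ from the upper pole, and $a^-,b^-$ are at the same
distance from the lower pole. A path from one lune to the other passes through a
pole, so $d(a^+,a^-)=d(b^+,b^-)=\pi$ and $d(a^+,b^+)=d(a^-,b^-)=\alpha_m$.

The two directions in a single lune are given by vectors $(f,h)$ and $(f',-h)$,
where $f,f'$ are the unit vectors along the sides of $Q$ at a vertex. Their sum has
length $2\sin\frac\pi m=2h$, and their difference has length
$(4\cos^2\frac\pi m+4h^2)^{1/2}=2$. So the angle $\beta$ between them satisfies
$\cot(\beta/2)=h$, that is, $\beta=\alpha_m$. Finally, rescale so that $a$ and $b$
have length $1$.
\end{proof}

\subsection{Gluing the blocks}

\begin{thm}\label{upper}
The group $A(m,n,2)$ is the fundamental group of a compact, locally CAT(0),
piecewise Euclidean $3$-complex if $\min\{m,n\}=2$, or if
\[
\Bigl(1+\sin\frac\pi m\Bigr)\Bigl(1+\sin\frac\pi n\Bigr)\leq 2 .
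\]
\end{thm}

For $m,n\geq3$ the inequality holds whenever $\max\{m,n\}\geq44$, because
$(1+\sin\frac\pi3)(1+\sin\frac\pi{44})<2$. So Theorem~B follows.

\begin{proof}
We have $A(m,2,2)=A(m)\times\Z$, so when $\min\{m,n\}=2$ it suffices to find a
2-dimensional model for $A(m)$ and multiply it by a circle. For $m=2$ use the
torus. For $m\geq3$, replace $Q$ in the construction of $X_m$ by the tree joining
its centre to its vertices, which is an equivariant deformation retract of $Q$. The
result is locally the product of a tree and a line (compare \cite{BM}).

Now let $m,n\geq3$. The inequality in the statement is equivalent to
$\arctan h_m+\arctan h_n\leq\frac\pi4$, and hence to
\[
\alpha_m+\alpha_n+\alpha_2\geq2\pi .
\]
Glue together $X_m$, $X_n$ and $X_2$, with generator loops labelled $\{a,b\}$,
$\{b,c\}$ and $\{a,c\}$, by identifying loops with the same label. The fundamental
group of the result is $A(m,n,2)$, by van Kampen's theorem. Away from $o$ we are
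locally gluing two CAT(0) spaces along a geodesic, which preserves the CAT(0)
condition \cite[II.11.1]{BH}. The link of $o$ consists of three CAT(1) pieces joined
at the six \emph{marked points} $a^\pm,b^\pm,c^\pm$, so it is locally CAT(1). By the
link condition \cite[II.5.2, II.5.4]{BH}, it remains to show that this link contains
no isometrically embedded circle of length less than $2\pi$.

Such a circle is cut by its marked points into arcs, each lying in one piece. An arc
between distinct marked points has length at least $\frac\pi2$, so the circle has at
most three marked points. No two of them carry the same letter, since a path between
two such points is either one arc of length at least $\pi$ or contains at least two
arcs. If there are at most two marked points, the circle therefore lies in a single
piece, which is impossible as the pieces are CAT(1). If there are three, its length
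is at least $\alpha_m+\alpha_n+\alpha_2\geq2\pi$, again a contradiction.
\end{proof}

\section{Related results and remarks}\label{S5}

The dimension of $X$ entered the proof of Theorem~A only through the fact that the
factors $T_g$ are trees. The geometric dimension of a CAT(0) space in the sense of
Kleiner is the supremum of the covering dimensions of its compact subsets
\cite[Theorem A]{Kl}, so the proof covers that notion as well.

The oddness of $m$ and $n$ was used to obtain the symmetric bands of
Proposition~\ref{band} and to make $a$, $b$ and $c$ conjugate. It cannot be dropped:
as reported in \cite{BC}, Hanham \cite{Han} constructed non-positively curved
2-complexes for most of the groups $A(m,n,2)$ with $n$ even.

Semi-simplicity was used to obtain the minsets. Fujiwara, Shioya and Yamagata
\cite{FSY} removed this hypothesis for actions on proper CAT(0) spaces. Their
argument takes Theorem~A as an input, so the proof given here can be used there too.

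\begin{thebibliography}{99}

\bibitem{Be} M.~Bestvina, \emph{Non-positively curved aspects of Artin groups of
finite type}, Geom. Topol. \textbf{3} (1999), 269--302.

\bibitem{BC} N.~Brady and J.~Crisp, \emph{Two-dimensional Artin groups with CAT(0)
dimension three}, Geom. Dedicata \textbf{94} (2002), 185--214; arXiv:math/0012102.

\bibitem{BM} T.~Brady and J.~McCammond, \emph{Three-generator Artin groups of large
type are biautomatic}, J. Pure Appl. Algebra \textbf{151} (2000), 1--9.

\bibitem{Bri} M.~R.~Bridson, \emph{Length functions, curvature and the dimension of
discrete groups}, Math. Res. Lett. \textbf{8} (2001), 557--567.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive
Curvature}, Springer, 1999.

\bibitem{CD} R.~Charney and M.~W.~Davis, \emph{The $K(\pi,1)$-problem for hyperplane
complements associated to infinite reflection groups}, J. Amer. Math. Soc.
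\textbf{8} (1995), 597--627; and \emph{Finite $K(\pi,1)$s for Artin groups}, in
Prospects in Topology, Ann. of Math. Stud. \textbf{138} (1995), 110--124.

\bibitem{Cr} J.~Crisp, \emph{On the CAT(0) dimension of 2-dimensional Bestvina--Brady
groups}, Algebr. Geom. Topol. \textbf{2} (2002), 921--936.

\bibitem{FSY} K.~Fujiwara, T.~Shioya and S.~Yamagata, \emph{Parabolic isometries of
CAT(0) spaces and CAT(0) dimensions}, Algebr. Geom. Topol. \textbf{4} (2004),
861--892.

\bibitem{Hae} T.~Haettel, \emph{XXL type Artin groups are CAT(0) and acylindrically
hyperbolic}, arXiv:1905.11032.

\bibitem{Han} P.~Hanham, \emph{The CAT(0) dimension of 3-generator Artin groups},
Ph.D. thesis, University of Southampton, 2002.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton
University Press, 1941.

\bibitem{Kl} B.~Kleiner, \emph{The local structure of length spaces with curvature
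bounded above}, Math. Z. \textbf{231} (1999), 409--456.

\bibitem{vdL} H.~van der Lek, \emph{The homotopy type of complex hyperplane
complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem{Mor} K.~Morita, \emph{On the dimension of product spaces}, Amer. J. Math.
\textbf{75} (1953), 205--223.

\end{thebibliography}

\end{document}
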